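\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Recognizing symmetric groups from their degrees]
{\bf Recognizing symmetric groups from their character degrees without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tong-Viet proved that a finite group whose irreducible character
degrees, counted with multiplicity, are those of $S_n$ is isomorphic
to $S_n$. We give a short proof that uses neither the classification
of finite simple groups nor a computer. The square of a character of
degree $n-1$ yields an action on $n$ points, and a count of degrees
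shows that this action is highly transitive.
\end{abstract}

\maketitle

\section{Introduction and Notations}

Throughout, groups are finite and characters are taken over $\C$.
For a group $G$, write $X_1(G)$ for the multiset of degrees of its
irreducible characters and $cd(G)$ for the underlying set. The
multiset determines $|G|$, the index $|G:G'|$ and the number of
irreducible characters. Nagao \cite{Nagao} showed that $S_n$ can be
recognized from its full character table. Tong-Viet \cite{TV} showed
that the first column is enough, and the purpose of this paper is to
give a simpler proof of his theorem.

\begin{theorem}\label{main}
For every $n\geq 1$, a finite group $G$ with $X_1(G)=X_1(S_n)$ is
isomorphic to $S_n$.
\end{theorem}

The members of $X_1(G)$ are the sizes of the matrix algebras in the
Wedderburn decomposition of $\C G$, so the theorem can be restated as
follows.

\begin{corollary}
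Up to isomorphism, $S_n$ is the only group with complex group algebra
$\C S_n$.
\end{corollary}

The proof in \cite{TV} is the only earlier one that we know, and it
is the one cited in the recent survey \cite{Vas}. It identifies a
chief factor of $G$ by going through the classification of finite
simple groups. This requires extension theorems for unipotent
characters, the classification of the prime power degrees of $S_n$,
and computer checks for sporadic groups. The related results in
\cite{BNOT,BTZ} also rest on the classification.

Our plan is to construct the isomorphism. Let $n\geq 9$ and let $\chi$
be an irreducible character of $G$ of degree $n-1$. There are so few
small degrees that $\chi^2$ has to decompose as it does for $S_n$.
This gives a $G$-invariant multiplication on a real module of
dimension $n$. By Schur's lemma the algebra is $\R^n$, and $G$
permutes its primitive idempotents $4$-transitively
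(Theorem \ref{th1}). Next, suppose that the action is $2k$-transitive
and that $n\geq\binom{2k+2}{2}$. Then the character
$\chi^{(n-k-1,k+1)}$ stays irreducible on $G$, because otherwise
there would be an integer strictly between $n-k-2$ and $n-k-1$
(Theorem \ref{th2}). This raises the transitivity by two, and we
repeat the step until the image of $G$ must contain $A_n$.

Besides standard character theory, we use three classical theorems on
permutation groups, stated in Lemma \ref{perm}. For $n\leq 12$ we read
some degrees from \cite{atlas}, and for $5\leq n\leq 8$ we use the list
of simple groups of order dividing $20160$. None of this depends on the
classification.

Several ideas are borrowed. Lemmas \ref{hook} and \ref{deep} are
estimates of the kind found by Rasala \cite{Ras}, to whom Corollary
\ref{small}$(a)$ is due; we include proofs. The algebra in Lemma
\ref{alg} was studied by Harada \cite{Har}, and Fox \cite{Fox}
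characterized it by an identity of the form \eqref{comm}.
Recognizing a group from a tensor square is the theme of Larsen's
alternative \cite{Katz}. The link between multiple transitivity and
irreducible restrictions goes back to Frobenius and was developed by
Saxl \cite{Saxl}; see also \cite{AC}. The exclusion of $A_n\times\Z_2$
at the very end follows \cite{TV}.

We use the following notation. The inner product of characters of $G$
is $[\ ,\ ]_G$, or simply $[\ ,\ ]$. The symmetric and exterior squares
of $\chi$ are $\Sym^2\chi$ and $\Lambda^2\chi$, with values
$(\chi(g)^2\pm\chi(g^2))/2$. Constituents are irreducible and are
counted with multiplicity. Actions need not be faithful, and an action
is \emph{$t$-homogeneous} if it is transitive on subsets of size $t$.

\section{Preliminaries}

For a partition $\lambda$ of $n$, let $\chi^\lambda$ be the associated
character of $S_n$, let $f^\lambda$ be its degree, and let $\lambda'$ be
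the conjugate partition. The \emph{depth} of $\lambda$ is
$n-\lambda_1$, the size of $\bar\lambda=(\lambda_2,\lambda_3,\dots)$.
For $0\leq j\leq n/2$ put $\sigma_j=\chi^{(n-j,j)}$ and
\begin{equation}\label{sj}
s_j=\sigma_j(1)=\binom nj\frac{n+1-2j}{n+1-j}
=\binom{n+1}{j}\frac{n+1-2j}{n+1}.
\end{equation}
We need two cases of Young's rule. The permutation character on
$j$-subsets is $\sigma_0+\dots+\sigma_j$. If $\lambda$ has depth $j$,
then $\chi^\lambda$ occurs $f^{\bar\lambda}$ times in the permutation
character on $j$-tuples of distinct points.

\begin{lemma}\label{hook}
If $\lambda\vdash n$ has depth $k\leq n/2$, then
$s_k\leq f^\lambda/f^{\bar\lambda}\leq\binom{n-1}{k}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the conjugate of $\bar\lambda$. By the hook formula,
$$\frac{f^\lambda}{f^{\bar\lambda}}=\frac{n!}{k!\,h(\nu)},\qquad
h(\nu)=\prod_{i=1}^{n-k}(n-k+1-i+\nu_i).$$
If we move a box of $\nu$ to a lower row and obtain a partition, two
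factors $x>y$ are replaced by $x-1>y+1$, so $h$ increases. Such moves
lead from $(k)$ to $\nu$ and from $\nu$ to $(1^k)$. The ratio is thus
largest for $\lambda=(n-k,1^k)$ and smallest for $\lambda=(n-k,k)$.
\end{proof}

Put $c_n=\max_i\binom ni/(i+1)$. As
$\binom ni/(i+1)=\binom{n+1}{i+1}/(n+1)$, the maximum occurs at
$i=\lfloor n/2\rfloor$. Hence $n!/c_n$ is the product of the first $n$
terms of the sequence $1,2,2,3,3,\dots$, and $c_n\leq 2c_{n-1}$. Also
$c_n\leq s_{\lfloor n/2\rfloor}$ by \eqref{sj}.

\begin{lemma}\label{deep}
Let $k\leq n/2$. If $\lambda$ and $\lambda'$ both have depth at least
$k$, then $f^\lambda\geq\min(s_k,c_n)$.
\end{lemma}

\begin{proof}
By \eqref{sj} the sequence $(s_j)$ is log-concave. So if $\lambda$ or
$\lambda'$ has depth $j\leq n/2$, Lemma \ref{hook} gives
$f^\lambda\geq s_j\geq\min(s_k,s_{\lfloor n/2\rfloor})$, which is enough.

It remains to show that $f^\lambda\geq c_n$ whenever
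$\lambda_1,\lambda_1'\leq\lceil n/2\rceil$. We use induction on $n$. If
$\lambda_1$ or $\lambda_1'$ equals $\lceil n/2\rceil$, apply Lemma
\ref{hook}. So assume that both are smaller. If $\lambda$ is not a
rectangle, it has two removable boxes, and the branching rule gives
$f^\lambda\geq 2c_{n-1}\geq c_n$. If $\lambda$ is a rectangle, then
both sides are at least $2$, so every integer strictly between $1$ and
the largest hook length is the length of at least two hooks. In
increasing order, the hook lengths are therefore bounded termwise by
$1,2,2,3,3,\dots$, and the hook formula gives $f^\lambda\geq c_n$.
\end{proof}

\begin{corollary}\label{small}
Let $n\geq 9$, $d=n-1$ and $e=\binom d2$.

$(a)$ The members of $X_1(S_n)$ not exceeding $\binom n2=e+d$ are
$1,d,e-1,e$, each occurring twice, together with $42$ when $n=10$.

$(b)$ If $k\geq 2$, $n\geq\binom{2k+2}{2}$ and $f^\lambda<s_{k+1}$, then
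$\lambda$ or $\lambda'$ has depth at most $k$.
\end{corollary}

\begin{proof}
$(a)$ For $n=9,10$ see \cite{atlas}. The partitions of depth at most
$2$ have degrees $1,d,e-1,e$. For $n\geq 11$, both
$s_3=\binom n2(n-5)/3$ and
$c_n\geq\binom n4/5=\binom n2(n-2)(n-3)/60$ exceed $\binom n2$. Now
apply Lemma \ref{deep}.

$(b)$ Put $j=k+1\geq 3$. Then $n-j\geq 2j(j-1)\geq j(j+1)$, and so
$$c_n\geq\frac1{j+3}\binom n{j+2}
=\binom nj\frac{(n-j)(n-j-1)}{(j+1)(j+2)(j+3)}\geq\binom nj\geq s_j.$$
Again apply Lemma \ref{deep}.
\end{proof}

The next lemma produces a permutation action from a character.

\begin{lemma}\label{alg}
Let $\chi$ be an irreducible character of a group $G$, of degree
$d\geq 2$, afforded by a real module $V$. Suppose that $\Lambda^2\chi$
is irreducible and that $[\chi^2,\chi]=[\Sym^2\chi,\chi]=1$. Then
$1_G+\chi$ is a permutation character.
\end{lemma}

\begin{proof}
Fix an invariant inner product on $V$. Up to scalars there is just one
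non-zero invariant trilinear form $T$ on $V$, and it is symmetric in
its first two arguments. Permuting the arguments multiplies $T$ by a
linear character of $S_3$, so $T$ is fully symmetric. Define a
commutative invariant product on $V$ by $\langle xy,z\rangle=T(x,y,z)$.

The operators $L_x:z\mapsto xz$ are self-adjoint. Thus
$x\wedge y\mapsto L_xL_y-L_yL_x$ is a $G$-map from $\Lambda^2V$ to the
space of skew-adjoint operators, which is another copy of
$\Lambda^2V$. By Schur's lemma it is a multiple of the usual
isomorphism. That is, for some $c\in\R$,
\begin{equation}\label{comm}
x(yz)-y(xz)=c\,\bigl(\langle x,z\rangle y-\langle y,z\rangle x\bigr).
\end{equation}
Let $(v_i)$ be an orthonormal basis. The vector $\sum v_iv_i$ is fixed
by $G$, so it is zero. Put $y=z=v_i$ in \eqref{comm}, take the inner
product with $x$ and sum over $i$. We get
$\sum\|xv_i\|^2=c(d-1)\|x\|^2$. Hence $c>0$, and after rescaling $T$ we
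may take $c=1$.

Make $A=\R1\oplus V$ a commutative algebra with identity $1$ by setting
$x*y=\langle x,y\rangle1+xy$ for $x,y\in V$. By \eqref{comm},
$$x*(y*z)=T(x,y,z)1+\langle y,z\rangle x+x(yz)$$
is symmetric in $x$ and $y$. So $x*(z*y)=y*(x*z)=(x*z)*y$, and $A$ is
associative. For $a=\alpha1+x$, the coefficient of $1$ in $a*a$ is
$\alpha^2+\|x\|^2$. Consequently a sum of squares of non-zero elements
is non-zero, and $A$ has neither non-zero nilpotents nor a direct
factor $\C$. Thus $A\cong\R^{d+1}$. Its primitive idempotents form a
basis, which $G$ permutes.
\end{proof}

We quote the following results on permutation groups.

\begin{lemma}\label{perm}
Let $H\leq S_n$.

$(a)$ \emph{(Livingstone and Wagner \cite[Theorem 2]{LW}).} If $H$ is
$t$-homogeneous and $5\leq t\leq n/2$, then $H$ is $t$-transitive.

$(b)$ \emph{(Miller; see \cite[Theorem 5.7.2]{Hall}).} If $H$ is
$(r+1)$-transitive, where $r\geq 3$ and $n-r$ is an odd prime or twice
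an odd prime, then $H\geq A_n$.

$(c)$ \emph{(Wielandt \cite{Wie}).} If $H$ is $t$-transitive and does
not contain $A_n$, then $t<3\ln n$.
\end{lemma}

\begin{corollary}\label{stop}
Let $H\leq S_n$ be $t$-transitive, where $t\geq 4$ is even and
$9\leq n<\binom{t+2}{2}$. If $n\neq 11,12$, then $H\geq A_n$.
\end{corollary}

\begin{proof}
If $t\geq 16$, then $\exp(t/3)>\binom{t+2}{2}>n$ and Lemma
\ref{perm}$(c)$ applies. For smaller $t$ we use Lemma \ref{perm}$(b)$
with some $r<t$. If $t=4$, then $n\in\{9,10,13,14\}$ and we take $r=3$.
If $t=6$ or $8$, then $n<45$, and one of $n-3,n-4,n-5$ is among
$$5,7,10,13,14,17,19,22,23,26,29,31,34,37,38,41.$$
Otherwise let $n-r$ be the largest prime not exceeding $n-3$. For
$t=10$ we have $n<66$ and $r\leq 8$. For $t=12$ or $14$ we have $n<120$
and $r\leq 10$.
\end{proof}

\section{Proofs of the main results}

Suppose that $X_1(G)=X_1(S_n)$ with $n\geq 2$. Then $|G|=n!$ and
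$N=G'$ has index $2$. We write $\epsilon$ for the non-trivial linear
character of $G$.

\begin{theorem}\label{th1}
If $X_1(G)=X_1(S_n)$ and $n\geq 9$, then $G$ has a $4$-transitive action
on $n$ points.
\end{theorem}

\begin{proof}
Let $d$ and $e$ be as in Corollary \ref{small}, part $(a)$ of which is
used throughout. Let $\chi$ be an irreducible character of $G$ of
degree $d$ and put $\theta=\chi_N$. Call an irreducible character of $G$
\emph{large} if its degree exceeds $d$, and so is at least $e-1$.

{\bf Step 1.} \emph{$\theta$ is irreducible and integer-valued.}
If $\theta$ is reducible, it has a constituent $\alpha$ of degree $d/2$.
In particular $d$ is even and $n\neq 10$. The induced character
$(\alpha\bar\alpha-1_N)^G$ has no linear constituent, and its degree
$d^2/2-2=e+d/2-2$ is not divisible by $d$. So it has a constituent of
degree $e-1$ or $e$. What remains has degree $d/2-1$ or $d/2-2$, which
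is impossible without linear constituents.

Thus $\theta$ is irreducible. The characters of $G$ above it are $\chi$
and $\epsilon\chi\neq\chi$, and these are the only irreducible
characters of degree $d$. Every Galois conjugate of $\chi$ is one of
them, so $\theta$ is integer-valued. It follows that
$[\theta^2,1_N]=1$, so $\chi^2$ has exactly one linear constituent.

{\bf Step 2.} \emph{Each of $\Sym^2\chi$ and $\Lambda^2\chi$ has a large
constituent.} Suppose that one of them has none. Its degree
$d(d\pm1)/2$ is not $1$ modulo $d$, so all its constituents have degree
$d$. With the corresponding sign,
$$\theta(g)^2\pm\theta(g^2)=(d\pm1)\theta(g)\qquad(g\in N).$$
For the plus sign, choose $g$ with $\theta(g)\leq-1$, as we may since
$[\theta,1_N]=0$. Then $\theta(g^2)\leq-d-2$, which is absurd. So
$\Sym^2\chi$ has a large constituent, and hence at most one constituent
of degree $d$.

For the minus sign we have $\theta(g^2)=\theta(g)(\theta(g)-d+1)$. This
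product is at most $d$, which forces $\theta\geq-1$ on all of $N$. The
product is not $-1$, as its integer factors differ by $d-1>2$. Being a
value of $\theta$, it is therefore non-negative. Averaging the
inequality $(\theta+1)\theta(\theta-d+1)\geq0$ over $N$ gives
$[\theta^2,\theta]\geq d-2$. But $[\theta^2,\theta]$ counts the
constituents of $\chi^2$ of degree $d$, so it is at most $1+(d-1)/2$.
This contradicts $d\geq 8$.

{\bf Step 3.} \emph{Construction of the action.}
Choose a large constituent of $\Sym^2\chi$ and one of $\Lambda^2\chi$.
Each has degree $e-1$ or $e$. (For $n=10$, a constituent of degree $42$
would leave three linear constituents in $\Sym^2\chi$.) Remove these
two and the linear constituent from $\chi^2$, which has degree $2e+d$.
The remainder has degree $d-1$, $d$ or $d+1$ and has no linear
constituent, so it is irreducible of degree $d$. Hence $\chi^2$ has
exactly four constituents, of degrees $1,d,e-1,e$.

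Since $(\epsilon\chi)^2=\chi^2$, we may assume that the constituent of
degree $d$ is $\chi$ itself. As $\bar\chi\in\{\chi,\epsilon\chi\}$, the
character $\chi^2$ is real-valued, and so is its unique constituent
$\chi$ of degree $d$. Now $\chi^2=\chi\bar\chi$ is afforded by a real
module, namely a space of Hermitian matrices. The central idempotent of
$\chi$ has real coefficients, and it cuts out of this module a real
submodule affording $\chi$. In particular the linear constituent of
$\chi^2$ is $1_G$ and lies in $\Sym^2\chi$. So $\Lambda^2\chi$ is
irreducible by Step 2, and $\chi$ lies in $\Sym^2\chi$.

By Lemma \ref{alg}, $1_G+\chi$ is the character of an action on a set
$\Omega$ of size $n$. The number of $G$-orbits on $\Omega^4$ is
$$[(1_G+\chi)^4,1_G]=1+6[\chi,\chi]+4[\chi^2,\chi]+[\chi^2,\chi^2]
=1+6+4+4=15.$$
This is also the number of $S_n$-orbits on $\Omega^4$, so the action is
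$4$-transitive.
\end{proof}

\begin{rem}
With the classification one could conclude at once that the image of
$G$ contains $A_n$. The other $4$-transitive groups are
$M_{11},M_{12},M_{23},M_{24}$, and their respective character degrees
$11,16,45,45$ are excluded by Corollary \ref{small}$(a)$. The next
theorem makes this appeal unnecessary.
\end{rem}

\begin{theorem}\label{th2}
Let $X_1(G)=X_1(S_n)$, and let $G$ act $2k$-transitively on a set
$\Omega$ of size $n$, where $k\geq 2$. Suppose that
$n\geq\binom{2k+2}{2}$, or that $k=2$ and $n\in\{11,12\}$. Then the
action is $(2k+2)$-homogeneous.
\end{theorem}

\begin{proof}
By means of the action, we view characters of $S_n$ as characters of
$G$ and of $N$. Let $\pi$ be the permutation character on $\Omega$.

{\bf Step 1.} \emph{The characters of depth less than $k$.}
A subgroup of index at most $2$ in a $2$-transitive group of degree at
least $3$ is transitive, since its orbits are blocks. Applying this to
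the stabilizers of up to $2k-2$ points, we see that $N$ is
$(2k-1)$-transitive. Also $N$ has at most two orbits on $2k$-tuples of
distinct points.

For characters $\alpha,\beta$ of $S_n$ put
$E(\alpha,\beta)=[\alpha,\beta]_N-[\alpha,\beta]_{S_n}$. This is
non-negative and additive in each argument. Counting orbits on
$\Omega^{i+j}$ gives
\begin{equation}\label{excess}
E(\pi^i,\pi^j)=0\ \text{ if } i+j<2k,\qquad
E(\pi^i,\pi^j)\leq 1\ \text{ if } i+j=2k.
\end{equation}
If $\lambda$ has depth $j$, then $\pi^j$ contains
$f^{\bar\lambda}\chi^\lambda$. So the $\chi^\lambda$ of depth less than
$k$ are irreducible and distinct on $N$. For these $\lambda$, the
characters $\chi^\lambda$ and $\epsilon\chi^\lambda$ of $G$ are then all
irreducible and distinct. Call them \emph{known}. Their degrees match
those of the characters $\chi^\lambda$ and $\chi^{\lambda'}$ of $S_n$,
which are also distinct, because the depths of $\lambda$ and $\lambda'$
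add up to at least $n-1$. Cancel these degrees from $X_1(G)=X_1(S_n)$.
We find that every other irreducible character of $G$ has degree
$f^\mu$, where $\mu$ and $\mu'$ both have depth at least $k$.

{\bf Step 2.} \emph{$\sigma=\sigma_{k+1}$ is irreducible on $G$.}
The known constituents of $\sigma$ have total degree
$b=\sum_\lambda[\sigma,\chi^\lambda]_Nf^\lambda$, summed over $\lambda$
of depth less than $k$. By \eqref{excess} only depth $k-1$ contributes,
and $\sum_\lambda[\sigma,\chi^\lambda]_Nf^{\bar\lambda}\leq1$. Hence
$b\leq\binom{n-1}{k-1}$ by Lemma \ref{hook}.

Suppose that $\sigma$ is reducible on $G$, and first let
$n\geq\binom{2k+2}{2}$. By Step 1 and Corollary \ref{small}$(b)$, the
remaining constituents have degrees $f^\mu$ with $\mu$ of depth exactly
$k$. Let $a$ be the sum of the corresponding integers $f^{\bar\mu}$.
Lemma \ref{hook} gives
$$a\,s_k\leq s_{k+1}\leq a\binom{n-1}{k}+\binom{n-1}{k-1}.$$
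By \eqref{sj}, the first inequality says that
$$(k+1)a\leq(n-k+1)\Bigl(1-\frac{2}{n-2k+1}\Bigr)<n-k-1,$$
and the second says that
$$(k+1)a\geq\frac{n(n-2k-1)-k(k+1)}{n-k}=n-k-1-\frac{2k(k+1)}{n-k}.$$
Our assumption on $n$ is equivalent to $n-k>2k(k+1)$. So the integer
$(k+1)a$ lies strictly between $n-k-2$ and $n-k-1$, a contradiction.

Now let $k=2$ and $n\in\{11,12\}$, so that $b\leq n-1$. By Step 1 and
\cite{atlas}, the remaining constituents have degrees in $\{44,45\}$ if
$n=11$, and in $\{54,55,132\}$ if $n=12$. These degrees add up to
$s_3-b$, which lies in the interval $[100,110]$ or $[143,154]$,
respectively. No such sum exists.

{\bf Step 3.} \emph{Homogeneity.}
As $G$ is $2k$-transitive, $[\pi^j,\pi^j]_G=[\pi^j,\pi^j]_{S_n}$ for
$j\leq k$. So $\sigma_0,\dots,\sigma_k$ are irreducible on $G$ as well.
Since $n\geq4k+3$, we have $s_0<s_1<\dots<s_{k+1}$ by \eqref{sj}. The
permutation character of $G$ on $(k+1)$-subsets therefore has norm
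$k+2$. Thus $G$ has $k+2$ orbits on ordered pairs of such subsets, one
for each size of the intersection. In particular $G$ is transitive on
disjoint pairs, and hence on their unions.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
For $n\leq2$ the order determines $G$, and for $n=3$ the group is
non-abelian of order $6$. Let $n=4$. Since $3\in cd(G)$, It\^o's theorem
\cite[Theorem 6.15]{Isaacs} shows that a Sylow $3$-subgroup is not
normal, so there are four of them. The image of $G$ in its action on
these has order divisible by $12$. It is not $A_4$, because $|G:G'|=2$.
So $G\cong S_4$. For $n\geq5$ we first prove that $N\cong A_n$.

Suppose that $n\geq9$, and let $H\leq S_n$ be the image of $G$ in the
action of Theorem \ref{th1}. Let $t\geq4$ be the largest even integer
for which $H$ is $t$-transitive. If $n\geq\binom{t+2}{2}$, then
$t+2\leq n/2$, and Theorem \ref{th2} and Lemma \ref{perm}$(a)$ make $H$
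$(t+2)$-transitive. Hence $n<\binom{t+2}{2}$, and Corollary \ref{stop}
gives $H\geq A_n$ for $n\neq11,12$. In these two cases $H$ is
$6$-homogeneous by Theorem \ref{th2}. Taking complements and using Lemma
\ref{perm}$(a)$, we see that $H$ is $(n-6)$-transitive. Then
$H\geq A_n$ by Lemma \ref{perm}$(b)$ with $n-r=7$. So $N$ always maps
onto $H'=A_n$. As $|N|=n!/2$, we get $N\cong A_n$.

Suppose that $5\leq n\leq8$. For each $u\in cd(N)$, one of $u$ and $2u$
lies in $cd(S_n)$. A non-trivial linear character of $N$ would lie under
an irreducible character of degree $2$, so $N$ is perfect. Let $S$ be a
simple quotient of $N$. Its order divides $20160$, so by \cite{Hall72}
it is one of
$$A_5,\quad L_2(7),\quad A_6,\quad L_2(8),\quad A_7,\quad L_3(4),
\quad A_8.$$
The first six have an irreducible character of degree $u=4,8,8,8,6,63$,
respectively, while
\begin{align*}
cd(S_6)&=\{1,5,9,10,16\},\\
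cd(S_7)&=\{1,6,14,15,20,21,35\},\\
cd(S_8)&=\{1,7,14,20,21,28,35,42,56,64,70,90\};
\end{align*}
see \cite{atlas}. Whenever $|S|$ divides $n!/2$ and $S\not\cong A_n$,
neither $u$ nor $2u$ is in $cd(S_n)$. Thus $S\cong A_n$, and again
$N\cong A_n$.

If $C_G(N)\neq1$, then $G\cong A_n\times\Z_2$ has twice as many
irreducible characters as $A_n$. But $S_n$ has fewer. Indeed, each
irreducible character of $A_n$ lies under at most two of $S_n$, and
under only one if it comes from a self-conjugate partition. Such a
partition is $(l+1,1^l)$ for $n=2l+1$, and $(l,2,1^{l-2})$ for $n=2l$.

So $C_G(N)=1$ and $A_n<G\leq\mathrm{Aut}(A_n)$. For $n\neq6$ this means
that $G=S_n$. For $n=6$, an irreducible character of $G$ of degree $5$
restricts to a $G$-invariant irreducible character of $A_6$. This takes
the values $2$ and $-1$ on the two classes of elements of order $3$.
Every automorphism outside $S_6$ interchanges those classes, and
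therefore $G=S_6$.
\end{proof}

\end{document}
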